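\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{prop}{Proposition}
\numberwithin{prop}{section}
\newtheorem{problem}{Problem}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ov}{\overline}

\begin{document}

\title{On finite almost simple groups isospectral to solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two finite groups are isospectral when the same integers occur as orders of their elements. It is known that exactly three nonabelian simple groups are isospectral to solvable groups. We determine all almost simple groups with this property, except that we do not decide the single group $\Aut U_4(2)$. The list consists of thirteen individual groups, among them $\Aut O_8^+(2)$, and two families related to Fermat and Mersenne primes. The possible socles are determined completely.
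\end{abstract}

\maketitle

\section{Introduction}

Let $\omega(G)$ denote the \emph{spectrum} of a finite group $G$, that is, the set of orders of its elements. Two groups with equal spectra are called \emph{isospectral}. When one tries to recover a nonsolvable group from its spectrum, the first thing to decide is whether the spectrum at least rules out solvability. For nonabelian simple groups the answer is known: only $L_3(3)$, $U_3(3)$ and $S_4(3)\simeq U_4(2)$ are isospectral to solvable groups. This rests on work of Aleeva \cite{Ale}, Staroletov \cite{Sta} and Zavarnitsine \cite{Zav}. See the survey \cite{Surv}, and \cite{GSV} for the recently completed recognition of simple groups by spectrum.

For almost simple groups, Gorshkov and Maslova \cite{GM} settled the coarser question in which the spectrum is replaced by the prime graph. Their list contains several infinite families. As far as we know, the question for spectra has been answered only for particular groups, such as $\Aut J_2$ \cite{ZLM}. The purpose of this paper is to answer it in general. We name simple groups as in \cite{Atlas}.

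\begin{theorem}\label{t:socle}
A finite nonabelian simple group is the socle of an almost simple group isospectral to a solvable group if and only if it is one of the following:
\begin{enumerate}
\item $A_5$, $A_6$, $L_2(7)$, $L_2(8)$, $L_3(3)$ or $O_8^+(2)$;
\item $U_3(p)$, where $p$ is a Fermat prime;
\item $S_4(p)$, where $p$ is a Fermat or Mersenne prime and $(p^2+1)/2$ is prime.
\end{enumerate}
\end{theorem}

Theorem~\ref{t:socle} follows at once from a more precise statement.

\begin{theorem}\label{t:main}
Let $G$ be a finite almost simple group other than $\Aut U_4(2)$. Then $G$ is isospectral to a solvable group if and only if it is one of the following:
\begin{enumerate}
\item $S_5$, $S_6$, $PGL_2(9)$, $\Aut A_6$, $PGL_2(7)$ or $\Aut L_2(8)$;
\item $L_3(3)$, $\Aut L_3(3)$, $U_3(3)$, $\Aut U_3(3)$ or $U_4(2)$;
\item $\Aut U_3(5)$ or $\Aut O_8^+(2)$;
\item $PGU_3(p)$, where $p\geqslant5$ is a Fermat prime;
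\item $PGSp_4(p)$, where $p\geqslant5$ is a Fermat or Mersenne prime and $(p^2+1)/2$ is prime.
\end{enumerate}
\end{theorem}

Necessity is proved in Section~3, and the solvable groups are constructed in Section~4. The examples that come directly from Frobenius groups are easy, and we claim no novelty for them. The groups in (3) and (5) have connected prime graphs, unlike the three simple examples. The only prime in (5) that we know of is $p=5$.

We have not been able to decide the one excluded group. It does not affect Theorem~\ref{t:socle}, since its socle occurs anyway.

\begin{problem}
Is there a finite solvable group whose spectrum consists of the divisors of $8$, $9$, $10$ and $12$, that is, equals $\omega(\Aut U_4(2))$?
\end{problem}

\section{Preliminaries}

All groups are finite. We write $\mu(G)$ for the set of members of $\omega(G)$ that are maximal under divisibility, and $\pi(G)$ for the set of prime divisors of $|G|$. Distinct primes $r,s\in\pi(G)$ are \emph{adjacent} in the prime graph if $rs\in\omega(G)$. The product of the primes in a set $\sigma$ is $\Pi(\sigma)$. An action is \emph{free} if no nontrivial element has a nontrivial fixed point. We use the standard facts on Hall subgroups and coprime action without reference.

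\begin{lemma}[see {\cite[Lemma 1]{Maz97}}]\label{l:frob}
Let a Frobenius group $F$ with kernel $N$ and cyclic complement $C$ act on an elementary abelian $t$-group $W$, where $t\nmid|N|$ and $[W,N]\ne1$. Then $W$ has a nonzero free $\mathbb F_tC$-submodule. In particular $C_W(C)\neq1$, and if $F\leqslant X$ and $W$ is a chief factor of $X$, then $t|C|\in\omega(X)$.
\end{lemma}

We often use the following consequence.
\begin{itemize}
\item[$(\dagger)$] Let $y$ normalize a group $R_0$ of prime order, and let $R_0\langle y\rangle$ act on a group $W$ of coprime order, with $R_0$ acting freely. If $C_W(y)=1$, then $C_{\langle y\rangle}(R_0)$ also has no nontrivial fixed points on $W$.
\end{itemize}

\begin{lemma}[Gruenberg--Kegel, see \cite{Wil}]\label{l:gk}
If the prime graph of a solvable group is disconnected, then it has two components and the group is Frobenius or $2$-Frobenius.
\end{lemma}

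Here a $2$-Frobenius group is a product $ABC$ in which $A$ and $AB$ are normal, and $AB$ and $BC$ are Frobenius groups with kernels $A$ and $B$. In this case $A$ is nilpotent, $B$ is cyclic of odd order, and $C$ is cyclic. In a solvable Frobenius complement the Sylow subgroups are cyclic or generalized quaternion, and the elements of prime order generate a cyclic group or the direct product of a cyclic group and $SL_2(3)$.

\begin{lemma}[Hall--Higman, Shult; see {\cite[(36.2)]{Asch}, \cite[V.17.13]{Hup}}]\label{l:hh}
Let a group $R$ of odd prime order $r$ act on a $t$-group $Q$, where $t\ne r$. Let $W$ be a $QR$-module in characteristic other than $r$ and $t$, such that $C_W(R)=0$ and $[Q,R]$ acts nontrivially. Then $t=2$ and $r$ is a Fermat prime. If also $W$ is irreducible, $Q=[Q,R]$ is special and $[\Phi(Q),R]=1$, then $Q$ induces on $W$ an extraspecial group of order $2(r-1)^2$.
\end{lemma}

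\begin{lemma}[\cite{Neu}]\label{l:neu}
If $\mu(X)=\{2,3\}$, then $X$ is a Frobenius group with elementary abelian kernel and complement of prime order.
\end{lemma}

\begin{lemma}\label{l:rank}
Let $t\in\{2,3\}$ and let $E=E_1\times\dots\times E_n$ act on a $t$-group $Q$. Suppose that $E_i$ is an elementary abelian $s_i$-group of rank greater than $t$, the primes $s_i\ne t$ being distinct. If $C_Q(x)$ has exponent dividing $t$ for every $x\in E$ of order $s_1\cdots s_n$, then so does $Q$.
\end{lemma}

\begin{proof}
The group $Q$ is generated by the subgroups $C_Q(E_0)$ with $E/E_0$ cyclic, and any $t$ of these lie in a common $C_Q(x)$. This suffices for $t=2$.

Let $t=3$. The associated Lie ring of $Q$ is spanned by homogeneous fixed points of such subgroups $E_0$. Groups of exponent $3$ satisfy $[u,v,w][u,w,v]=1$, so the Lie ring satisfies the corresponding multilinear identity. Hence $Q$ has class at most $3$. By Higman's lemma, in a group of class at most $3$ the element $(y_1\cdots y_k)^3$ lies in the normal subgroup generated by the cubes of subproducts with at most three factors. These cubes are trivial for our generators.
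\end{proof}

From now on $H$ is a solvable group.

\begin{lemma}\label{l:non}
Let $r\in\pi(H)$ be adjacent to no prime in a nonempty set $\sigma\subseteq\pi(H)\setminus\{r\}$. Let $X=KR$ be a Hall $\sigma\cup\{r\}$-subgroup, where $K$ is a $\sigma$-group and $R$ is an $r$-group. Then $\Pi(\sigma)\in\omega(H)$, and one of the following holds:
\begin{enumerate}
\item[(a)] $K$ is nilpotent;
\item[(b)] $X$ is a Frobenius group with kernel $R$;
\item[(c)] $X=ARC$ is $2$-Frobenius, $K=AC$, $|C|$ divides $r-1$, and $\Pi(\pi(A))\,|C|\in\omega(H)$.
\end{enumerate}
In particular, $H$ has no three pairwise nonadjacent primes.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:gk} to $X$. In case (c), apply Lemma~\ref{l:frob} to a chief factor at the top of each Sylow subgroup of $A$.
\end{proof}

\begin{lemma}\label{l:two}
Let $|H|$ be even, and let $\pi,\sigma\subseteq\pi(H)$ be disjoint nonempty sets of odd primes with no edges between them. Then $2\Pi(\pi)\in\omega(H)$ or $2\Pi(\sigma)\in\omega(H)$.
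\end{lemma}

\begin{proof}
We may assume that $\pi(H)=\pi\cup\sigma\cup\{2\}$. Let $X$ be a Hall $2'$-subgroup. By Lemma~\ref{l:gk} and symmetry, $A=F(X)$ is a $\sigma$-group. Moreover $X/A$ is either a Frobenius complement, in which case we put $C=1$, or a Frobenius group $BC$. So $F(X/A)$ is cyclic and contains the image of a subgroup $B_1$ of order $\Pi(\pi)$ acting freely on $A$.

Suppose that $2\Pi(\pi)\notin\omega(H)$. By Lemma~\ref{l:frob}, $A$ centralizes all chief factors of $H$ of even order. Hence $A=F(O_{2'}(H))$ is normal in $H$.

Assume that $H/A$ has a minimal normal $2$-subgroup $W$. Then $C_W(B_1)=1$, so every irreducible $B_1$-submodule of $W$ forms a Frobenius group with some subgroup of $B_1$ of prime order. By Lemma~\ref{l:frob}, $W$ centralizes the chief factors of $H$ in $A$, and $C$ centralizes an involution $j\in W$.

Otherwise $F(H/A)$ has odd order. It is then cyclic and contains the image of $B_1$, and the quotient by it is abelian. So some involution $j$ commutes with $C$. It inverts a subgroup $B_0\leqslant B_1$ of prime order, and $B_0\rtimes(\langle j\rangle\times C)$ is a Frobenius group.

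In both cases Lemma~\ref{l:frob} shows that $\langle j\rangle\times C$ has a fixed point on a chief factor in every Sylow subgroup of $A$. Hence $2\Pi(\sigma)\in\omega(H)$.
\end{proof}

\begin{lemma}\label{l:exp}
Let $r,s\in\pi(H)$ be distinct odd primes, with $r$ adjacent to neither $2$ nor $s$.
\begin{enumerate}
\item If $s=3$ and $16\in\omega(H)$, then $12\in\omega(H)$.
\item Let $s>3$, $s\nmid r-1$ and $a\in\{3,4\}$. If $2^a\in\omega(H)$ and $2^{a-1}s\notin\omega(H)$, then $s\equiv1\pmod4$ and Lemma~\ref{l:non}(b) holds for $\sigma=\{2,s\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:non} with $\sigma=\{2,s\}$. Case (a) is clear in both parts.

(2) In case (b) the subgroup of order $s$ is normal in $K$. If $s\equiv3\pmod 4$, it is centralized by the square of every $2$-element, which is impossible. In case (c), $s$ divides $|A|$ and $C$ is a $2$-group. If $O_2(A)=1$, then $|C|<2^{a-1}$. Otherwise $O_2(A)$ has exponent at most $2^{a-2}$ and $|C|\leqslant2^{a-3}$. Either way $2^a\notin\omega(H)$.

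(1) Suppose that $12\notin\omega(H)$. In case (b), either $O_3(K)\ne1$ and $24\in\omega(K)$, or $|K|$ divides $48$ and $16\notin\omega(K)$. Consider case (c). If $3$ divides $|A|$, then $O_2(A)$ is elementary abelian and $4\nmid|C|$, so $8\notin\omega(H)$. Hence $A$ is a $2$-group, $|C|$ is odd, and $C_A(c)$ is elementary abelian for $c\in C$ of order $3$.

We show that $A$ has class at most $2$, by an argument of Mazurov \cite{Maz02}. After extending scalars, the Lie ring of $A$ is the sum of the eigenspaces $L_i$, $0\ne i\in\mathbb Z/r$, of an element of order $r$. The element $c$ maps $L_i$ to $L_{wi}$, where $w^2+w+1=0$. For $x\in L_i$ and $y\in L_j$, compare the terms of degree $i+j$ in
\[
[x+x^c+x^{c^2},\,y+y^c+y^{c^2}]=0 .
\]
This gives $[L_i,L_j]=0$ unless $j\in\{wi,w^2i\}$. So $[L_i,L_{wi},L_k]\neq0$ forces $k\in\{-i,-wi\}$. But then $L_k$ commutes with both $L_i$ and $L_{wi}$, a contradiction.

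If an abelian $RC$-invariant section $Y$ of $A$ had $Y^2\ne1$, then $c$ would have a fixed point on $Y^2$ by Lemma~\ref{l:frob}. It would then fix an element of order $4$ in $Y$. So $A/A'$ and $A'$ are elementary abelian, and $8\notin\omega(H)$.
\end{proof}

Let $\sigma$ be a set of odd primes and let $r$ be an odd prime adjacent to none of them. We call $(\sigma,r)$ a \emph{Frobenius pair} if the Fitting subgroup $A$ of a Hall $\sigma\cup\{r\}$-subgroup of $H$ satisfies $\pi(A)=\sigma$. A Sylow $r$-subgroup $R$ of this Hall subgroup then acts freely on $A$, and so it is cyclic. We fix the notation
\[
R_0=\Omega_1(R),\quad M=O_{\sigma'}(H),\quad N/M=F(H/M),\quad \ov H=H/N,
\]
and we let $V$ be the Frattini quotient of $N/M$.

Then $r\nmid|M|$ and $\ov H$ acts faithfully on $V$. Also $N/M\simeq A\cap N$ involves every prime of $\sigma$, because it contains its centralizer and $A$ is nilpotent. By the Frattini argument,
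\begin{itemize}
\item[$(*)$] every element of $C_{\ov H}(\ov R_0)$ has a preimage that normalizes $A\cap N$ and centralizes $R_0$.
\end{itemize}

\begin{lemma}\label{l:pair}
Let $(\sigma,r)$ be a Frobenius pair.
\begin{enumerate}
\item Either $\ov R_0$ is normal in $\ov H$ and $A\leqslant N$, or $r$ is a Fermat prime and $[O_2(\ov H),\ov R_0]\ne1$.
\item If the second alternative holds, $r\leqslant5$, $|R|>r$ and $|\sigma|\leqslant2$, then $4\Pi(\sigma)\in\omega(H)$.
\item Let $\sigma=\{s\}$, let $Z(A)$ have rank at least $3$, and let $8\in\omega(H)$ and $4r,4s\notin\omega(H)$. Then there is $y\in\ov H$ such that $y^2$ inverts every chief factor of $H$ between $M$ and $N$. In particular, $y^2$ is a central involution of $\ov H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each prime $t$, the group $O_t(\ov H)$ acts faithfully on $O_{t'}(V)$. If the second alternative fails, then $\ov R_0$ centralizes $F(\ov H)$ by Lemma~\ref{l:hh}. So it lies in the cyclic group $O_r(\ov H)$, and $A=[A,R_0]\leqslant N$.

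(2) Let $Q\leqslant O_2(\ov H)$ be minimal subject to being invariant under the subgroup of order $r^2$ of $R$ and not centralized by $R_0$. Then $Q=[Q,R_0]$ is special or elementary abelian, and $R_0$ centralizes $\Phi(Q)$. Since $2$ is a primitive root modulo $r^2$, the module $Q/\Phi(Q)$ is a sum of $r$ irreducible $R_0$-modules.

For each $s\in\sigma$ choose an irreducible $QR_0$-submodule of $O_s(V)$. By Lemmas~\ref{l:frob} and~\ref{l:hh}, the group induced by $Q$ on it has at most one nontrivial $R_0$-composition factor. So $R_0$ does not centralize the common kernel. By Lemma~\ref{l:frob} this kernel is not elementary abelian, and any element of order $4$ in it gives the assertion.

(3) By Lemma~\ref{l:rank}, the Sylow $2$-subgroups of $M$ are elementary abelian. So $\ov H$ has elements of order $4$, and they have no fixed points on any chief factor $W$ between $M$ and $N$. If $\ov R_0$ is normal, then any such element works by $(\dagger)$.

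Otherwise take a minimal $R_0$-invariant subgroup $Q\leqslant O_2(\ov H)$ not centralized by $R_0$. It is nonabelian by Lemma~\ref{l:frob}, so it is special and contains an element $y$ of order $4$. The subgroup $C_W(y^2)$ is $QR_0$-invariant, and $y$ inverts it. Hence it is centralized by the normal closure of $[y,R_0]$, which is $Q$. Therefore $C_W(y^2)=1$.
\end{proof}

\section{Proof of Theorem \ref{t:main}: necessity}

Let $G$ be almost simple with socle $L$, and let $\omega=\omega(G)=\omega(H)$ with $H$ solvable. The simple groups are covered by the result quoted in the Introduction, so we assume that $G\ne L$.

Spectra of individual groups are taken from \cite{Atlas} or read off from centralizers of semisimple elements. The starting point is the following consequence of Lemma~\ref{l:non} and the classification of almost simple groups without three pairwise nonadjacent primes.

\begin{lemma}[\cite{GM}]\label{l:gm}
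The group $L$ is one of $A_n$ with $n\in\{5,6,8,9,10,12\}$, $J_2$, $U_5(2)$, $S_6(2)$, $O_8^+(2)$, ${}^3D_4(2)$, $L_2(q)$, $L_3(q)$, $U_3(q)$, $L_4(q)$, $U_4(q)$, $S_4(q)$.
\end{lemma}

\begin{lemma}\label{l:fam}
If $L$ belongs to one of the last six families, then it is one of the following, where $p$ is prime:
\begin{enumerate}
\item $L_2(8)$, $L_2(9)$, $L_3(4)$, $U_3(8)$, $U_3(9)$, $L_4(2)$, $L_4(4)$, $U_4(2)$, $S_4(8)$, $S_4(9)$;
\item $L_2(p)$ or $S_4(p)$, with $p$ a Fermat or Mersenne prime;
\item $L_3(p)$ with $p$ a Mersenne prime, or $U_3(p)$ with $p$ a Fermat prime.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=p^m$. Denote by $r_i$ a primitive prime divisor of $p^i-1$ \cite{Zs}, and put $r_6=7$ if $p=2$. Let $a$ be an odd prime divisor of $q-1$, with $a=r_m$ if $m\geqslant3$; it exists unless $q$ is $2$, $9$ or a Fermat prime. Let $b=r_{2m}$, except that $b=3$ if $q=8$; it exists unless $q$ is a Mersenne prime. Assume that $L$ is not in the list.

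Let $q$ be odd. The table gives a prime $r$ and a set $\sigma$.
\[
\begin{array}{c|cccccc}
L & L_2(p) & L_2(q),\ m>1 & L_3(q) & U_3(q) & L_4(q),\ U_4(q) & S_4(q)\\ \hline
r & p & r_{2m} & r_{3m} & r_{6m} & r_{4m} & r_{4m}\\
\sigma & \pi(p^2-1) & \{p,a\} & \{p,b\} & \{p,a\} & \{p,r_{3m}\},\ \{p,r_{6m}\} & \{p,a,b\}
\end{array}
\]
In each case $r$ is adjacent to no prime of $\sigma$, and $\Pi(\sigma)\notin\omega(\Aut L)$. For inner-diagonal elements this is read off from the maximal tori \cite{VV,But}. Among the primes involved, only $p$ and $2$ can divide $|\operatorname{Out}L|$. A field automorphism of order $p$ centralizes only the group over the subfield \cite[Proposition 4.9.1]{GLS}, whose order is divisible neither by $r$ nor by the last listed prime of $\sigma$. This contradicts Lemma~\ref{l:non}.

Let $q$ be even. Put $\tau=\{r_{3m}\}$ for odd $m$ and $\tau=\{r_{3m},r_{3m/2}\}$ for even $m$. Put $\tau'=\{r_{4m}\}$ for even $m$. For odd $m$, let $\tau'$ consist of $r_{4m}$ and a prime divisor of that factor $q\pm\sqrt{2q}+1$ which $r_{4m}$ does not divide.
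\[
\begin{array}{c|cccccc}
L & L_2(q) & L_3(q) & U_3(q) & L_4(q) & U_4(q) & S_4(q)\\ \hline
\pi & \{b\} & \tau & \{r_{6m}\} & \tau & \{r_{6m}\} & \tau'\\
\sigma & \pi(q-1) & \{a,b\} & \{a,b\} & \{r_{4m},b\} & \{r_{4m},a\} & \{a,b\}
\end{array}
\]
As before, there are no edges between $\pi$ and $\sigma$. The centralizers of involutions in $\Aut L$ are known; see \cite{AS} and \cite[Section 4.9]{GLS}. Modulo $2$-radicals, central tori and outer automorphisms, they are:
\begin{itemize}
\item groups over $\mathbb F_q$ of rank at most $1$;
\item $S_4(q)$, when $L=L_4(q)$ or $U_4(q)$;
\item subfield subgroups, twisted or untwisted;
\item $Sz(q)$, when $L=S_4(q)$.
\end{itemize}
None of these centralizers contains an element of order $\Pi(\pi)$ or $\Pi(\sigma)$. Indeed, either one of the primes does not divide the order of the centralizer, or two of them lie in different maximal tori of it and are not adjacent there. This contradicts Lemma~\ref{l:two}.
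\end{proof}

For odd $p$ we use the spectra
\[
\mu(PGL_3(p))=\{p^2+p+1,\ p^2-1,\ p(p-1)\},
\]
\[
\mu(PGU_3(p))=\{p^2-p+1,\ p^2-1,\ p(p+1)\}
\]
from \cite{But}. The cosets of a graph automorphism contribute the divisors of $4p$ and $2(p\pm1)$ \cite{Gre}.

\begin{lemma}\label{l:small}
The group $L$ is not $U_3(8)$, $U_3(9)$, $L_2(p)$ with $p\geqslant17$, or $L_3(p)$ with $p\geqslant7$. If $L=U_3(p)$ with $p\geqslant5$, then $G=PGU_3(p)$ or $G=\Aut U_3(5)$.
\end{lemma}

\begin{proof}
For $PGL_2(p)$ we have $16\in\omega$ and $12\notin\omega$, contrary to Lemma~\ref{l:exp}(1) with $r=p$.

Let $L=U_3(9)$. Then $80\in\omega$ and $60\notin\omega$. Apply Lemma~\ref{l:non} with $r=73$ and $\sigma=\{2,3,5\}$. In cases (a) and (c) an element of order $5$ centralizes a Hall $\{2,3\}$-subgroup, because $5\nmid72$. So $12\notin\omega$, contrary to Lemma~\ref{l:exp}(1). In case (b), apply Lemma~\ref{l:exp}(1) to $R\,C_K(x)$, where $x\in K$ has order $5$, to obtain $60\in\omega$.

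Let $L=U_3(8)$. If $|G/L|$ is odd, then $2$, $7$ and $19$ are pairwise nonadjacent. Otherwise $8\in\omega$ and $28\notin\omega$, contrary to Lemma~\ref{l:exp}(2) with $r=19$.

Let $L=L_3(p)$ with $p\geqslant7$, or $L=U_3(p)$ with $p\geqslant17$. Let $r$ be a prime divisor of $(p^2\pm p+1)/3$, with the sign corresponding to $L$; take $r=7$ if $p=17$. Then $p\nmid r-1$, since otherwise $r$ and its cofactor in $p^2\pm p+1$ would both exceed $p$. Also $16\in\omega$ and $8p\notin\omega$. Lemma~\ref{l:exp}(2) excludes $L_3(p)$.

So $L=U_3(p)$ with $p=2^k+1$. By the same lemma, a Hall $\{2,p\}$-subgroup acts freely on a Sylow $r$-subgroup, and the centre of the latter is noncyclic. The Sylow $2$-subgroups of $H$ have exponent $2^{k+1}$. They are cyclic, since a quaternion group would give $2^kp\in\omega$.

If $G=L.2$, then a Hall $\{2,3,p\}$-subgroup of $H$ is a Frobenius complement by Lemma~\ref{l:non}. As $3\nmid p-1$, we obtain $p(p+1)_3\in\omega$, which is false.

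Let $G=\Aut L$. Put $s=3$ and $n=9$ if $p=17$; otherwise let $s=n>3$ be a prime divisor of $p+1$. For the Frobenius pair $(\{r\},p)$, the group $M$ has odd order and no element of order $n$. For $n=9$ this is Lemma~\ref{l:rank}, and for $n=s$ it holds because $rs\notin\omega$. By Lemma~\ref{l:pair}(1), $\ov H$ has a normal subgroup of order $p$. It is centralized by all $s$-elements and, since $4p\in\omega$, by all elements of order $4$. The image of an element of order $2^{k+1}n$ now gives $4ps\in\omega$, which is false.

Finally, in $U_3(5).2$ the primes $3$, $5$ and $7$ are pairwise nonadjacent.
\end{proof}

\begin{lemma}\label{l:l44}
The group $L$ is neither $L_4(4)$ nor $S_4(8)$.
\end{lemma}

\begin{proof}
Put $\ell=17$ or $\ell=13$, respectively. Then $9\in\omega$, and none of $28$, $35$, $42$, $3\ell$, $4\ell$, $7\ell$, $10\ell$ lies in $\omega$. If $|G/L|$ is odd, then $2\ell\notin\omega$ and Lemma~\ref{l:non} gives $42\in\omega$. So $|G/L|$ is even and $8\in\omega$.

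A Hall $\{7,\ell\}$-subgroup of $H$ is a Frobenius group. Let $s$ be the prime dividing its kernel $S$. Then $S$ is noncyclic. By Lemma~\ref{l:gk}, if $s=\ell$, a Hall $\{3,7\}$-subgroup acts freely on a conjugate of $S$; if $s=7$, a Hall $\{5,\ell\}$-subgroup does so. In both cases $Z(S)$ has rank at least $3$, and $\ov H$ has an element of order $21$ or $5\ell$. By Lemma~\ref{l:pair}(3), $42\in\omega$ or $10\ell\in\omega$, a contradiction.
\end{proof}

\begin{lemma}\label{l:s4}
The group $L$ is not $S_4(9)$. If $L=S_4(p)$ with $p\geqslant7$, then $(p^2+1)/2$ is prime.
\end{lemma}

\begin{proof}
Let $L=S_4(9)$. Then $9,40\in\omega$ and $45,60,164\notin\omega$. Lemma~\ref{l:non} with $r=41$ and $\sigma=\{3,5\}$ gives a $2$-Frobenius group $ARC$, where $A$ is a $3$-group of exponent $9$ and $|C|=5$.

For the pair $(\{3\},41)$, the group $M$ is a $2$-group and $A\leqslant N$. The group $C_{Z(A)}(C)$ has rank at least $8$, so $C_M(C)$ is elementary abelian by Lemma~\ref{l:rank}. As $40\in\omega$, the group $\ov H$ contains an element $y$ of order $20$, and $y$ has no fixed points on $N/M$. By $(\dagger)$, $y^{10}$ inverts $N/M$, so $A$ is abelian. Now $C$ has a fixed point on $A^3$, hence fixes an element of order $9$. Thus $45\in\omega$, a contradiction.

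Let $G=PGSp_4(p)$ with $p=2^k\pm1\geqslant7$, and suppose that $\rho=(p^2+1)/2$ is composite. Write $\rho-1=2^ku$. Then $u$ is odd, $3$ divides $u$, and
\[
\mu(G)=\{2\rho,\ 2^{k+1}u,\ 2^kp,\ 2up\}.
\]
No prime divisor of $\rho$ is congruent to $\pm1$ modulo $p$, as its cofactor in $p^2+1$ would then be too large. We apply Lemma~\ref{l:gk} to a Hall $2'$-subgroup $X$ of $H$.

\emph{Case 1: $X$ is a Frobenius group whose kernel is a $\pi(\rho)$-group.} Take $s\in\pi(\rho)$. Then $(\{s\},r)$ is a Frobenius pair for every $r\in\pi(up)$, and the Sylow $2$-subgroups of $M$ are elementary abelian by Lemma~\ref{l:rank}.

If $p$ is a Mersenne prime, put $r=p$ and $r'=3$. If $p$ is a Fermat prime, put $r'=p$ and let $r\equiv3\pmod4$ be a prime divisor of $u$. For $p>17$ we can take $r>3$ dividing $(2^d+1)/3$, where $d\geqslant5$ is a prime divisor of $k-1$. For $p=17$ we have $r=3$ and $u=9$.

By Lemma~\ref{l:pair}(1),(2), $\ov R_0$ is normal in $\ov H$. It is centralized by squares of $2$-elements. It is also centralized by elements of order $r'$, as a Hall $\{r,r'\}$-subgroup is a Frobenius complement. Since $16r'\in\omega$, we obtain $4rr'\in\omega$, a contradiction.

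\emph{Case 2: $X=ABC$ is $2$-Frobenius with $B$ a Hall $\pi(\rho)$-subgroup, or $C=1$ and $X=AB$ is Frobenius with kernel $A$.} This is the only other possibility, because $3$ cannot divide the order of the middle factor of a $2$-Frobenius group of odd order. Here $p$ divides $|A|$.

Let first $p>7$. The number $\rho$ divides $4^{2k-1}+1$. So the only Fermat prime that can divide it is $5$, and $(\rho)_5\leqslant5(2k-1)<\rho$. Choose a prime divisor $r\ne5$ of $\rho$.

If $u$ divided $r-1$, then both $r$ and $\rho/r$ would be congruent to $1$ modulo $4u$, and $\rho\geqslant(4u+1)^2$, which is false. So some prime divisor $b$ of $u$ divides $|A|$; take $b=3$ if $C=1$. The centres of $O_p(A)$ and $O_b(A)$ have rank at least $3$.

Replace $H$ by a Hall $\{2,p,b,r\}$-subgroup and consider the pair $(\{p,b\},r)$. Then $M$ is an elementary abelian $2$-group by Lemma~\ref{l:rank}, and $\ov R_0$ is normal in $\ov H$. Since $4r\notin\omega$, we get $2^{k+1}\leqslant4(r-1)_2$. Thus $r$ and $\rho/r$ are congruent to $1$ modulo $2^{k-1}$. As $\rho<3\cdot2^{2k-2}$, one of them equals $2^{k-1}+1$. But $\rho$ is congruent to $1$ or $5$ modulo this number, so $k=3$, a contradiction.

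Let $p=7$, so that $\mu(G)=\{42,48,50,56\}$ and $A=A_3\times A_7$. For the pair $(\{3,7\},5)$, the group $M$ is an elementary abelian $2$-group. By Lemma~\ref{l:pair}(1),(2), $H/M=A\rtimes RT$, where $T$ is a $2$-group normalizing $R_0$. The group $E=C_T(R_0)$ is elementary abelian, and $T/E$ is cyclic.

Elements of orders $48$ and $56$ yield elements $w,w'\in T$ of order $4$ with fixed points on $A_3$ and $A_7$, respectively. We may take $w$ so that $z=w^2$ is the image of an element of order $4$ of $H$. As $84\notin\omega$, it follows from $(\dagger)$ that $z$ lies in $E$ and inverts $A_7$, while $z'=w'^2$ lies in $E$ and inverts $A_3$. Both $w$ and $w'$ invert $R_0$. So $w'=we$ with $e\in E$, and $[e,w]=[ez,w]=zz'$ acts nontrivially on both $A_3$ and $A_7$. Therefore each of $e$ and $ez$ has fixed points on both $A_3$ and $A_7$.

By $(*)$, $z$ and $z'$ lift to involutions that centralize $R_0$ and normalize $A$. Since $20\notin\omega$, Lemma~\ref{l:frob} shows that $A$ centralizes $M$. The coset $z$ contains elements of orders $2$ and $4$, so $z$ acts nontrivially on $M$. Hence so does $e$ or $ez$, and $84\in\omega$, a contradiction.
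\end{proof}

In the next two lemmas $\pi(H)=\{2,3,5,7\}$ and $25,35,49\notin\omega$. So a Hall $\{5,7\}$-subgroup is a Frobenius group $S\rtimes R$, where $S$ is an $s$-group, $|R|=r$ and $\{r,s\}=\{5,7\}$. The centre of $S$ has rank at least $4$. We use the notation of the pair $(\{s\},r)$ and put $S_1=S\cap N$.

\begin{lemma}\label{l:57}
The group $G$ is not $\Aut J_2$ or $O_8^+(2).3$, and $L\ne L_3(4)$.
\end{lemma}

\begin{proof}
If $L=L_3(4)$, then $6$ divides $|G/L|$ by Lemma~\ref{l:non}. So in all cases $6,8,15\in\omega$ and $20,28,30,42,45,63\notin\omega$. We show that $21,24\in\omega$ and $9\notin\omega$. This fails for each of the groups in question.

By Lemma~\ref{l:pair}(3) and $(*)$, there is an involution $z$ that centralizes $R$ and inverts $S_1$, and whose image is a central square in $\ov H$. In particular $3\nmid|C_{\ov H}(\ov R)|$. As $4r,6r\notin\omega$, Lemma~\ref{l:frob} applied to $S_1\rtimes\langle z\rangle R$ gives $N=M\times S_1$. So the elements of $M$ have order at most $3$.

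If $M/O_2(M)$ has order $3$ and $O_2(M)\neq1$, then $z$ and $R$ centralize this quotient, and $6r\in\omega$. So by Lemma~\ref{l:neu}, $M$ has a normal Sylow $3$-subgroup $P$, and $P=1$ or $|M:P|\leqslant2$.

Suppose that $r=7$, so that $\ov R$ is normal in $\ov H$. If $R$ centralizes $M/P$, then it is normal modulo $PS_1$, and the square of an element of order $8$ gives $28\in\omega$. So $P=1$ and $[M,R]\ne1$. An element of order $3$ in $N_H(R)$ acts nontrivially on $R$. It therefore has fixed points on both $M$ and $S_1$, and $30\in\omega$, a contradiction.

Thus $r=5$. In a Hall $\{3,5\}$-subgroup of $\ov H$, the group $\ov R$ is central by Lemma~\ref{l:hh}. So $3\nmid|\ov H|$, and $P$ is a Sylow subgroup of $H$. Hence $21\in\omega$ and $9\notin\omega$. Also $P_0=C_P(R)\ne1$, and $z$ inverts $P_0$.

Every involution with a fixed point on $S_1$ inverts $P$. If $M\neq P$, choose an involution $j\in C_M(R)$ commuting with $z$; then $zj$ centralizes $RP_0$, which is impossible. So $M=P$. If $j\ne z$ is an involution commuting with $z$, then $j$ and $zj$ both have fixed points on $S_1$, so $z$ centralizes $P$, again impossible.

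Hence a Sylow $2$-subgroup $T$ has only one involution. So a Hall $\{2,5\}$-subgroup containing $z$ and $R$ has the form $R\rtimes T$, and $RT/\langle z\rangle$ is a Frobenius group of order $20$. As $6\in\omega$, we have $C_P(z)\ne1$. Lemma~\ref{l:frob} now gives $24\in\omega$.
\end{proof}

\begin{lemma}\label{l:s10}
The group $G$ is not $S_{10}$.
\end{lemma}

\begin{proof}
Here $\mu(G)=\{8,9,12,14,20,21,30\}$. Let $X\geqslant SR$ be a Hall $2'$-subgroup and put $P=O_3(X)$. By Lemma~\ref{l:rank}, $P$ has exponent dividing $3$. By Lemma~\ref{l:pair}(1), $PS$ and $PSR$ are normal in $X$. An element $g\in X$ of order $9$ has no fixed points on $PS/P$. Using $(\dagger)$, $(*)$ and $9r\notin\omega$, we find an element $c$ of order $3$ centralizing $R$ such that $S\rtimes\langle c\rangle R$ is a Frobenius group.

Suppose that $r=7$. As $42\notin\omega$, Lemma~\ref{l:frob} gives $S\leqslant O_{2'}(H)$. So some element of order $8$ normalizes $S$, and it has no fixed points on $S$. Since $\ov R$ is normal in $\ov H$ and $28\notin\omega$, it follows from $(\dagger)$ that some element of $\ov H$ inverts $V$. This element is central, so $42\in\omega$, a contradiction.

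Thus $r=5$. As $45\notin\omega$, the group $S$ centralizes $P$, and so $P$ is a Sylow subgroup of $M$. All $3$-elements of $X$ centralize $R$ modulo $PS$. Using $45\notin\omega$ again, we see that $g^3\in P$ and $[P,R]\ne1$. In particular $P$ is noncyclic.

By Lemma~\ref{l:neu}, $4\nmid|C_H(x)|$ for every $x\in S$ of order $7$. An $S$-invariant Sylow $2$-subgroup of $M$ is generated by its intersections with such centralizers for $x\in Z(S)$, and each intersection is centralized by $Z(S)$. So this Sylow subgroup has order at most $2$. Therefore $P$ is normal in $H$, $|M:P|\leqslant2$ and $N=M\times S_1$. Every involution centralizing an element of order $7$ inverts $P$. Such involutions exist, so $P$ is abelian.

Suppose that some involution $t$ does not invert $P$. Then it inverts $S_1$, and it is central modulo $N$.

If $M=P$, take an involution $j$ that commutes with $t$ and inverts $P$. Then $tj$ has fixed points on $S_1$ and so inverts $P$. Hence $t$ centralizes $P$, and therefore a Sylow $3$-subgroup of $H$. This gives $18\in\omega$.

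If $M\ne P$, take an involution $j\in M$ commuting with $t$. By the Frattini argument, some Sylow $3$-subgroup has the form $P\rtimes D$ with $D$ centralizing $\langle t,j\rangle$. It contains an element $vd$ of order $9$ with $v\in P$, $d\in D$ and $d^3=1$. Write $v=v_1v_2$ with $v_1\in C_P(t)$ and $v_2\in C_P(tj)$. One of $v_1d$ and $v_2d$ has order $9$, so again $18\in\omega$.

Hence all involutions invert $P$, and a Sylow $2$-subgroup $T$ has a unique involution $t$. By Lemma~\ref{l:pair}(1), $S=S_1$ and $R$ is normal modulo $PS$. Also $C_S(t)\ne1$. As $28\notin\omega$, the group $T/\langle t\rangle$ contains no four-group, so $T=\langle y\rangle$ is cyclic of order $8$. By $(\dagger)$, $y^2$ centralizes $R$ modulo $PS$, and so do all $3$-elements. An element of order $12$ still has order $12$ modulo $PS$, because $t$ inverts $P$. Thus $60\in\omega$, a contradiction.
\end{proof}

It remains to consider the following groups. For $S_8$, $S_{12}$, $\Aut U_5(2)$ and $\Aut{}^3D_4(2)$, the largest prime is isolated in the prime graph, and the product of the other primes is not an element order. This contradicts Lemma~\ref{l:non}. In $M_{10}$ the primes $2$, $3$ and $5$ are pairwise nonadjacent.

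For $S_9$ and $O_8^+(2).2$, apply Lemma~\ref{l:non} with $r=7$ and $\sigma=\{3,5\}$. Since $9\in\omega$, each of the three cases gives $45\in\omega$, which is false. Necessity is proved.

\section{Examples of solvable groups isospectral to almost simple groups}

Let $K$ be a solvable Frobenius complement and let $n$ be coprime to $|K|$. Then $K$ acts freely on some abelian group of exponent $n$. We denote the resulting Frobenius group by $F(n,K)$.

Let $O$ be the binary octahedral group, of order $48$. Let $K_{p,n,d}=C_p\rtimes C_n$, where $C_n$ acts with kernel of order $d$. The group $U_4(2)$ is dealt with in \cite{Zav}. The table below covers the easy cases. In its last row $p=2^k+1\geqslant5$ and $K=K_{p,2^{k+1},2}\times C_{(p+1)/2}$.
\[
\begin{array}{l|l|l}
G & \mu(G) & H\\ \hline
S_5,\ S_6 & 4,5,6 & F(5,SL_2(3))\\
PGL_2(7) & 6,7,8 & F(7,O)\\
PGL_2(9) & 3,8,10 & F(3,K_{5,8,2})\\
\Aut A_6 & 6,8,10 & F(3,K_{5,8,2})\times C_2\\
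L_3(3) & 6,8,13 & F(13,O)\\
\Aut L_3(3) & 8,12,13 & F(13,K_{3,8,4})\\
U_3(3),\ \Aut U_3(3) & 7,8,12 & F(7,K_{3,8,4})\\
PGU_3(p) & p^2-p+1,\ p^2-1,\ p(p+1) & F((p^2-p+1)/3,K)\times C_3
\end{array}
\]

\begin{prop}
The group $\Aut L_2(8)$ is isospectral to a solvable group.
\end{prop}

\begin{proof}
We need $\mu(H)=\{6,7,9\}$. Let $\zeta\in\mathbb F_{3^6}$ have order $7$ and put $\bar x=x^{27}$, so that $\bar\zeta=\zeta^{-1}$. Consider the group of all pairs of upper unitriangular $4\times4$ matrices over $\mathbb F_{3^6}$ whose superdiagonals have the form $(a,b,\bar c)$ and $(\bar a,b,c)$. Let $A$ be its quotient by the central subgroup of pairs $(1+dE_{14},1+dE_{14})$.

Conjugation by a pair of diagonal matrices gives an automorphism of order $7$ that multiplies the two superdiagonals by $(\zeta,\zeta^2,\zeta^{-1})$ and $(\zeta^{-1},\zeta^2,\zeta)$. It multiplies every entry above the diagonal by a nontrivial power of $\zeta$, so it acts freely on $A$. It is inverted by the involution $t$ that applies $x\mapsto\bar x$ to all entries.

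The cube of an element of $A$ is trivial exactly when $b(a\bar c-\bar ac)=0$. So $A$ has exponent $9$ and $C_A(t)$ has exponent $3$. Take $H=A\rtimes D_{14}$.
\end{proof}

\begin{prop}
The groups $\Aut U_3(5)$ and $\Aut O_8^+(2)$ are isospectral to solvable groups.
\end{prop}

\begin{proof}
We have $\mu(\Aut U_3(5))=\{20,21,24,30\}$. Let $K=K_{5,8,4}=\langle x\rangle\rtimes\langle y\rangle$ act freely on an elementary abelian $7$-group $V$. Let $P$ be the direct sum of two $\mathbb F_3K$-modules:
\begin{itemize}
\item the $4$-dimensional summand of the permutation module on $K/\langle y\rangle$;
\item the field $\mathbb F_9$, on which $x$ acts trivially and $y$ acts as a scalar of order $4$.
\end{itemize}
Then $y$ and $xy^4$ have fixed points on $P$, while elements of order $20$ have none. So $(V\times P)\rtimes K$ has the required spectrum.

We have $\mu(\Aut O_8^+(2))=\{14,18,20,21,24,30\}$. Let $K=C_5\rtimes O$, where the kernel of the action is $SL_2(3)$. Then $K$ is a Frobenius complement with $\mu(K)=\{8,20,30\}$. Let it act freely on an elementary abelian $7$-group $V$. Let $P$ be induced from the nontrivial irreducible $\mathbb F_3C_5$-module, so that $C_P(C_5)=1$ and $P$ is a free $\mathbb F_3O$-module. Let an involution $j$ centralize $V$ and $K$ and invert $P$. Put $H=(V\times P)\rtimes(K\times\langle j\rangle)$.

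The elements of $H$ lying over $\langle j\rangle$ give the orders $21$ and $14$. No other element has order divisible by $7$. Over elements whose order is divisible by $5$ we get the divisors of $20$ and $30$. The remaining elements lie over conjugates of $O\times\langle j\rangle$. Their orders divide $24$ or $18$, and both values occur since $P$ is free over $O$.
\end{proof}

\begin{prop}
Let $p=2^k\pm1\geqslant5$ and $r=(p^2+1)/2$ be primes. Then $PGSp_4(p)$ is isospectral to a solvable group.
\end{prop}

\begin{proof}
Write $r-1=2^ku$. We need $\mu(H)=\{2r,2^{k+1}u,2^kp,2up\}$. Let $D=\langle y\rangle\times\langle c\rangle$ with $|y|=2^{k+1}$ and $|c|=u$, and put $z=y^{2^k}$. Let $D$ act on $R=C_r$ with kernel $\langle z\rangle$.

Take a finite field $\mathbb F$ of characteristic $2$ containing a primitive $u$th root of unity. Let $D$ act on $E=\mathbb F[X]/(X-1)^{2^k-1}$, with $c$ multiplying by this root and $y$ multiplying by $X$. Put $K=(E\times R)\rtimes D$. Let $V$ be the $\mathbb F_pK$-module induced from a module on which the normal subgroup $\langle z\rangle\times R$ acts freely. An element $g\in K$ has a fixed point on $V$ if and only if $\langle g\rangle$ meets $\langle z\rangle\times R$ trivially.

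If $r$ divides $|g|$, then $g\in E\times R\times\langle z\rangle$. So $|g|$ divides $2r$, and $g$ has no fixed points.

If $(|g|,u)>1$, then $g$ is conjugate to an element of $D$. So $|g|$ divides $2^{k+1}u$, and $g$ has fixed points exactly when $|g|$ is odd.

Otherwise $g$ is conjugate to some $ey^i$ with $e\in E$, and $(ey^i)^{2^k}=z^i$. So an element of order $2^{k+1}$ has no fixed points. If $e$ generates $E$ as an $\mathbb F[X]$-module, then $(ey^2)^{2^{k-1}}$ is the product of $z$ and the nonzero element $(X-1)^{2^k-2}e$ of $E$. Hence $ey^2$ has order $2^k$ and has fixed points on $V$.

Thus $H=(V\rtimes K)\times C_2$ has the required spectrum.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\begin{thebibliography}{99}
\bibitem{Ale} M. R. Aleeva, On finite simple groups with the set of element orders as in a Frobenius group or a double Frobenius group, Math. Notes 73 (2003), 299--313.
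\bibitem{Asch} M. Aschbacher, Finite Group Theory, 2nd ed., Cambridge Univ. Press, 2000.
\bibitem{AS} M. Aschbacher, G. M. Seitz, Involutions in Chevalley groups over fields of even order, Nagoya Math. J. 63 (1976), 1--91.
\bibitem{But} A. A. Buturlakin, Spectra of finite linear and unitary groups, Algebra Logic 47 (2008), 91--99; Spectra of finite symplectic and orthogonal groups, Siberian Adv. Math. 21 (2011), 176--210.
\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, Atlas of Finite Groups, Clarendon Press, 1985.
\bibitem{GLS} D. Gorenstein, R. Lyons, R. Solomon, The Classification of the Finite Simple Groups, Number 3, Amer. Math. Soc., 1998.
\bibitem{GM} I. B. Gorshkov, N. V. Maslova, Finite almost simple groups whose Gruenberg--Kegel graphs coincide with Gruenberg--Kegel graphs of solvable groups, Algebra Logic 57 (2018), 115--129.
\bibitem{Gre} M. A. Grechkoseeva, On orders of elements of finite almost simple groups with linear or unitary socle, J. Group Theory 20 (2017), 1191--1222.
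\bibitem{Surv} M. A. Grechkoseeva, V. D. Mazurov, W. Shi, A. V. Vasil'ev, N. Yang, Finite groups isospectral to simple groups, Commun. Math. Stat. 11 (2023), 169--194.
\bibitem{GSV} M. A. Grechkoseeva, A. M. Staroletov, A. V. Vasil'ev, The problem of recognition of finite simple groups by element orders is solved, arXiv:2608.01754.
\bibitem{Hup} B. Huppert, Endliche Gruppen I, Springer, 1967.
\bibitem{Maz97} V. D. Mazurov, Characterizations of finite groups by sets of orders of their elements, Algebra Logic 36 (1997), 23--32.
\bibitem{Maz02} V. D. Mazurov, Recognition of finite simple groups $S_4(q)$ by their element orders, Algebra Logic 41 (2002), 93--110.
\bibitem{Neu} B. H. Neumann, Groups whose elements have bounded orders, J. London Math. Soc. 12 (1937), 195--198.
\bibitem{Sta} A. M. Staroletov, Insolubility of finite groups which are isospectral to the alternating group of degree 10, Sib. Electron. Math. Rep. 5 (2008), 20--24.
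\bibitem{VV} A. V. Vasil'ev, E. P. Vdovin, An adjacency criterion for the prime graph of a finite simple group, Algebra Logic 44 (2005), 381--406.
\bibitem{Wil} J. S. Williams, Prime graph components of finite groups, J. Algebra 69 (1981), 487--513.
\bibitem{Zav} A. V. Zavarnitsine, A solvable group isospectral to $S_4(3)$, Siberian Math. J. 51 (2010), 20--24.
\bibitem{ZLM} A. Kh. Zhurtov, D. V. Lytkina, V. D. Mazurov, Unsolvability of finite groups isospectral to the automorphism group of the second sporadic Janko group, Algebra Logic 62 (2023).
\bibitem{Zs} K. Zsigmondy, Zur Theorie der Potenzreste, Monatsh. Math. Phys. 3 (1892), 265--284.
\end{thebibliography}

\end{document}
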